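# Temporal Consensus Division with Departures: Optimal Discrepancy with Polylogarithmic Recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a model where indivisible items arrive and depart over $T$ rounds. After every round, the items present must be split into two bundles that each of $n$ agents values almost equally. This is the *fully dynamic vector balancing* problem. Previous work maintains the optimal discrepancy $O(\sqrt n)$ with $O(n\log T)$ reassignments per round, and leaves open whether polylogarithmically many suffice. We show that they do against an oblivious adversary: our randomized algorithm always has discrepancy $O(\sqrt n)$, and makes $O(\log^6T)$ expected amortized reassignments on every fixed update sequence. Against an adaptive adversary, we prove a weaker result, which is nearly optimal when about $n$ items are present at a time. We also show that low recourse is incompatible with approximating the hereditary discrepancy of the items: either the approximation factor or the recourse must be polynomial.

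## 1 Introduction

Many allocation problems ask for a split of indivisible items that looks even to several people at once. When two laboratories divide their equipment, or two teams divide their tasks, every member compares the two bundles using her own valuation. The largest difference that any agent perceives is the *discrepancy* of the split, and it bounds the envy of every agent, whichever side she is on. If there are $n$ agents with item values in $[-1,1]$, then discrepancy $O(\sqrt n)$ is achievable for any number of items, and this bound is optimal [18].

In applications, the set of items is rarely fixed. Machines are bought and break down, and tasks are added and cancelled. We would therefore like the split to be fair at *every* round, as in the temporal fair division model of Elkind, Lam, Latifian, Neoh and Teh [6]. Once items can depart, this requires moving items between the bundles. Such moves are disruptive, so their number, called the *recourse*, should be small.

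Gupta, Gurunathan, Krishnaswamy, Kumar and Singla [7] introduced this problem as fully dynamic vector balancing. Over $T$ rounds, they maintain discrepancy $O(\sqrt n)$ with amortized recourse $O(n\log T)$. To the best of our knowledge, no better bound is known for general valuations, even with randomization. When only $n$ items are present, this bound allows the entire split to be recomputed after every update. Their work leaves open the following question.

> *Can optimal, or nearly optimal, discrepancy be maintained under arrivals and departures with only polylogarithmic recourse per round?*

### 1.1 Related Work

He et al. [8] studied how many reassignments are needed to keep an allocation envy-free up to one item as goods arrive. Elkind et al. [6] identified settings in which none are needed if the future is known. Subsequent work considers weaker envy guarantees [13], restricted forms of recourse [9], reordering buffers [2], and the restoration of fairness after an instance changes [4]. The connection between fair division among groups and discrepancy was developed by Manurangsi and Suksompong [12].

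Our algorithm loosely resembles the way in which [6] prevents envy from accumulating. Their two-round algorithm biases the second round against the first by reversing the picking order. Their two-agent algorithm, which builds on [8], keeps a checkpoint at which the allocation was fair and accounts only for what has happened since. We divide the items into artificial rounds, each of which is biased to cancel the error of its predecessor, and we recompute these biases only at checkpoints.

In the discrepancy literature, the general algorithm of [7] maintains basic solutions of linear programs along a tree, and changes $O(n)$ items per level in each update. The same paper achieves polylogarithmic discrepancy and recourse for graph orientation, where each vector has two nonzero entries. Without departures, nearly optimal discrepancy is possible against an oblivious adversary with no recourse at all [1, 10]. The algorithm of [1] also uses a bias that is linear in past errors.

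We borrow several techniques: the logarithmic method [3], the determinant argument for ridge leverage scores [5], Rothvoss's partial coloring algorithm [16], and the contraction principle [11]. Our lower bound adapts an interpolation idea of Méla [15].

### 1.2 Our Contributions

In Section 3, we answer the question affirmatively for oblivious adversaries. We retain the optimal discrepancy $O(\sqrt n)$, for any number of items, and reduce the amortized recourse from $O(n\log T)$ to $O(\log^6T)$ in expectation.

The bound of [7] also holds against adaptive adversaries, and there our answer is partial. In Section 4, we show that if at most $m$ items are present at a time, a deterministic algorithm maintains discrepancy $O(\sqrt m\log(nm))$ with amortized recourse $O(\log^2m)$. This answers the question for $m\le n\operatorname{polylog}n$, although the algorithm is not computationally efficient.

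Finally, in Section 5, we show that the worst-case benchmark $\sqrt n$ cannot be replaced by the hereditary discrepancy of the items, even up to a small polynomial factor and against an oblivious adversary.

## 2 Preliminaries

There are $n\ge2$ agents. Each item $g$ has a vector $v_g\in[-1,1]^n$, whose $i$-th entry $v_{gi}$ is its value to agent $i$. An item may thus be a good for some agents and a chore for others. Initially no item is present, and in each round one item arrives or one item departs. An item's vector is revealed on arrival. The algorithm is given an upper bound $T\ge n$ on the number of rounds, and we write $L=\lceil\log_2T\rceil+1$.

**Definition 2.1.** A *signing* of a set $S$ of items is a vector $x\in\{-1,1\}^S$. Its *discrepancy* is $\|\sum_{g\in S}x_gv_g\|_\infty$.

After every round, the algorithm outputs a signing of the items present. Its *recourse* is the total number of times that an item changes its sign. An *oblivious* adversary fixes the update sequence in advance, whereas an *adaptive* adversary sees the current signing before each update.

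We write $\|\cdot\|$ for the Euclidean and operator norms, and $\preceq$ for the positive semidefinite order. Let $\operatorname{cl}(y)=\max\{-1,\min\{y,1\}\}$, applied coordinatewise to vectors. Vectors indexed by a subset of the items are extended by zeros.

A random vector $Z$ is *subgaussian* if $\mathbb Ee^{\langle t,Z\rangle}\le e^{\|t\|^2/2}$ for all $t$. In that case,
$$\Pr\big[|\langle t,Z\rangle|>a\|t\|\big]\le2e^{-a^2/2}\qquad(a\geq 0).\tag{1}$$
By Hoeffding's lemma, $Z$ is subgaussian if its coordinates are generated in sequence and each, conditioned on the past, has mean zero and lies in an interval of length $2$.

We also use the matrix Bernstein inequality [20]. If $X_g$ are independent symmetric $n\times n$ matrices with mean zero, $\|X_g\|\le\tau$ and $\|\sum_g\mathbb EX_g^2\|\le\sigma^2$, then
$$\Pr\Big[\Big\|\sum_gX_g\Big\|\ge a\Big]\le2n\exp\Big(-\frac{a^2}{2\sigma^2+2\tau a/3}\Big).\tag{2}$$

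## 3. On the Existence of Low-Recourse Signings

In this section, we prove our main result.

**Theorem 3.1.** *There is a randomized online algorithm whose discrepancy is $O(\sqrt n)$ after every round, and whose expected recourse on every fixed sequence of at most $T$ updates is $O(T\log^6T)$.*

In expectation, each round uses polynomially many arithmetic operations and Euclidean projections onto explicit polytopes.

We first record a static rounding lemma. It achieves the optimal discrepancy while also balancing any fixed small set of items with high probability. Its proof is in Appendix A.

**Lemma 3.2.** *There is an absolute constant $c_0$ and a randomized procedure that, given a set $F$ of at most $T$ items and $p\in[-1,1]^F$, returns a signing $x$ of $F$ such that*

1. *$\|\sum_{g\in F}(x_g-p_g)v_g\|_\infty\le c_0\sqrt n$ always holds, and*
2. *$\Pr[|\langle t,x-p\rangle|>a\|t\|]\le4e^{-a^2/(c_0L)}$ for every $t\in\mathbb R^F$ and $a\ge0$.*

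We will apply this lemma roughly every $n/L^2$ rounds, to a set of $O(nL^4)$ items. All other items are signed by a rule that is stable under departures.

### 3.1 Blocks

An item that dominates the others in some direction is expensive to compensate for when it leaves. We therefore arrange the items into *blocks* that contain no such item. For a set $C$ of items, let
$$A(C)=\frac1TI+\sum_{g\in C}v_gv_g^\top.$$

Fix a sufficiently large integer constant $c$, and let $N_0=8cnL^3$. A block of *rank* $r\ge0$ has *capacity* $N=2^rN_0$ and *threshold* $\tau=4nL^2/N$. To *trim* a block with item set $C$, we repeatedly eject an item that violates
$$v_g^\top A(C)^{-1}v_g\le\tau,\tag{3}$$
updating $C$ each time, until none is left. Items outside the blocks form the *pool*.

The blocks are updated as follows, with all ties broken deterministically.

1. Remove the departed items, add the new items to the pool, and trim all blocks. Ejected items always go to the pool.
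2. While the pool has at least $N_0$ items, perform a *merge*. Let $r$ be the smallest rank that has no block. Replace the blocks of ranks $0,\dots,r-1$ and $N_0$ pool items by a single block of rank $r$, and trim it.

A block that becomes empty continues to occupy its rank. Thus the occupied ranks behave like a binary counter, and no block exceeds its capacity.

**Lemma 3.3.** *Every block has rank less than $L$, and the total capacity of all blocks ever created is at most $2TL$.*

*Proof.* By the AM–GM inequality, $1\le\det(TA(C))\le(1+T^2)^n\le e^{2nL}$. Removing an item $g$ multiplies this determinant by $1-v_g^\top A(C)^{-1}v_g$. This factor is at most $1$ for a departure, and at most $e^{-\tau}$ for an ejection. A block never gains items, so it ejects at most $2nL/\tau=N/(2L)$ items in its lifetime.

Consider the first $J\le T$ merges. They create only ranks $r\le\log_2J<L$, and at most $J/2^r$ blocks of rank $r$. These blocks have total capacity at most $LJN_0$, and hence eject at most $JN_0/2$ items. Items enter the pool only by arrival or ejection, so $JN_0\le T+JN_0/2$. It follows that $J\le2T/N_0<T$. The number of merges therefore never reaches $T$, and both claims follow. ∎

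### 3.2 The Algorithm

When a block of rank $r$ is created, let $K=r+2$, let $q_j=2^{-j}$ for $1\le j<K$, and let $q_K=2^{-(K-1)}$. Each item of the block independently draws a *stage*, which equals $j$ with probability $q_j$. It also independently draws a *seed* $\xi_g$, uniform in $[-1,1]$. Stages and seeds stay fixed for the lifetime of the block. Note that
$$q_j\le2q_{j+1},\qquad q_j/\tau\ge cL,\qquad q_jN\ge cL.\tag{4}$$

Let $C$ be the current item set of the block, and let $B_j\subseteq C$ consist of the items of stage $j$. Let $V_j$ be the matrix with columns $v_g$ for $g\in B_j$, and put
$$A_j=\frac{q_j}TI+V_jV_j^\top.$$

To *sign the block*, set $p_g=0$ for $g\in B_1$. Then, for $j=1,\dots,K-1$, set
$$x_g=\begin{cases}+1&\text{if }\xi_g\le p_g,\\-1&\text{otherwise,}\end{cases}\qquad\eta_g=x_g-\operatorname{cl}(p_g)\qquad(g\in B_j),$$
$$e_j=\sum_{g\in B_j}\eta_gv_g,\qquad\qquad p_g=-v_g^\top A_{j+1}^{-1}e_j\qquad(g\in B_{j+1}).$$
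Intuitively, $e_j$ is the error made by stage $j$, and the biases of stage $j+1$ cancel it. The items of the last stage $B_K$ receive biases, but are not yet signed. We call the other items of the block *seeded*.

Let $b=\max\{1,\lfloor n/L^2\rfloor\}$. A round is a *checkpoint* if its index is a multiple of $b$.

> **Algorithm 1**
>
> In a round that is not a checkpoint, give an arriving item a uniformly random sign, and change no other sign.
>
> At a checkpoint:
> 1. Update the blocks as in Section 3.1.
> 2. Sign every block.
> 3. Let $F$ consist of the pool and the last stages of all blocks, and set $p_g=0$ on the pool. Sign $F$ by applying Lemma 3.2 to $(\operatorname{cl}(p_g))_{g\in F}$, with fresh randomness.

For the analysis, fix the update sequence. The item sets of all blocks are then deterministic. We call the choice of stages *regular* if, at the end of every checkpoint, every block $C$ and every stage $j$ satisfy
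$$\tfrac12q_jA(C)\preceq A_j\preceq\tfrac32q_jA(C)\qquad\text{and}\qquad|B_j|\le2q_jN.$$

**Lemma 3.4.** *The stages are regular with probability at least $1-T^{-2}$.*

*Proof.* Fix a checkpoint, a block and a stage $j$, and let $u_g=A(C)^{-1/2}v_g$. By (3), $\|u_g\|^2\le\tau$. Moreover, $\sum_{g\in C}u_gu_g^\top\preceq I$, and
$$A(C)^{-1/2}\big(A_j-q_jA(C)\big)A(C)^{-1/2}=\sum_{g\in C}\big(\mathbf 1[g\in B_j]-q_j\big)u_gu_g^\top.$$
Apply (2) with $\sigma^2=q_j\tau$ and $a=q_j/2$. The matrix condition fails with probability at most $2ne^{-q_j/(10\tau)}$. By the Chernoff bound, the size condition fails with probability at most $e^{-q_jN/3}$. The claim follows from (4) and a union bound over at most $TL(L+1)$ triples, provided that $c$ is large enough. ∎

In Sections 3.3 and 3.4, we condition on a regular choice of stages. This does not affect the seeds. By (3) and (4), for every $j<K$ we then have
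$$V_jV_j^\top\preceq A_j\preceq6A_{j+1},\qquad v_g^\top A_{j+1}^{-1}v_g\le\frac{2\tau}{q_{j+1}}\quad\text{for all }g\in C.\tag{5}$$

### 3.3 Bounding the Discrepancy

**Lemma 3.5.** *There is an absolute constant $c_1$ such that, with probability at least $1-T^{-2}$, Algorithm 1 has discrepancy at most $c_1\sqrt n$ after every round.*

*Proof.* We use $O(T^2)$ estimates in total, each of which will fail with probability at most $(2T)^{-10}$ for suitable constants.

Fix a checkpoint, and let $\eta$ collect the errors of the seeded items in all blocks. Given the seeds of earlier stages, the errors within a stage are independent, have mean zero, and lie in intervals of length $2$. Hence $\eta$ is subgaussian.

In each block, the biases of stage $j+1$ are $-R_j\eta|_{B_j}$, where $R_j=V_{j+1}^\top A_{j+1}^{-1}V_j$. By (5),
$$R_jR_j^\top\preceq6V_{j+1}^\top A_{j+1}^{-1}V_{j+1}\preceq6I.\tag{6}$$
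The first inequality also shows that each row of $R_j$ has squared norm at most $12\tau/q_{j+1}\le12/(cL)$. By (1), a given bias lies outside $[-1,1]$ with probability at most $2e^{-cL/24}$. The identities below hold whenever no bias does so. We apply the tail bounds to the linear forms in these identities without conditioning on that event.

*At the checkpoint.* In each block,
$$\sum_{g\in B_{j+1}}p_gv_g=-\Big(A_{j+1}-\frac{q_{j+1}}TI\Big)A_{j+1}^{-1}e_j=-e_j+\frac{q_{j+1}}TA_{j+1}^{-1}e_j.$$
Let $\zeta=x-\operatorname{cl}(p)$ on $F$. Then $x=p+\eta+\zeta$, and the errors $e_j$ cancel:
$$\sum_gx_gv_g=\sum_{g\in F}\zeta_gv_g+\sum_{\text{blocks}}\ \sum_{j<K}\frac{q_{j+1}}TA_{j+1}^{-1}V_j\,\eta|_{B_j}.$$
Every coordinate of the first sum has absolute value at most $c_0\sqrt n$. Coordinate $i$ of the second sum is a linear form in $\eta$. By (5) and $A_{j+1}\succeq(q_{j+1}/T)I$, its coefficient vector has squared norm at most
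$$\sum_{\text{blocks}}\ \sum_{j<K}6\Big(\frac{q_{j+1}}T\Big)^2(A_{j+1}^{-1})_{ii}\le\frac{6L}T.$$
By (1), this coordinate is $O(L/\sqrt T)=O(1)$.

*Between checkpoints.* Such rounds exist only if $b>1$, in which case $b\le n/L^2$. Fix such a round and an agent $i$. Let $D$ be the set of items that were present at the last checkpoint and have since departed. Define $t_g=v_{gi}$ for $g\in D$, and $t_g=0$ otherwise. The vector $t$ is deterministic, and $\|t\|\le\sqrt n/L$.

The departures change coordinate $i$ by $-\langle t,\eta+p\rangle-\langle t,\zeta\rangle$. Distinct matrices $R_j$ have disjoint sets of rows and disjoint sets of columns, so (6) gives $p=-R\eta$ for a fixed matrix $R$ with $\|R\|\le\sqrt6$. Hence $|\langle t,\eta+p\rangle|=O(\sqrt L\|t\|)$ by (1), and $|\langle t,\zeta\rangle|=O(L\|t\|)$ by Lemma 3.2. The items that arrived since the checkpoint have independent signs and contribute $O(\sqrt{bL})$. All three quantities are $O(\sqrt n)$. ∎

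### 3.4 Bounding the Recourse

A departure changes the biases of the next stage. This changes some signs, which changes the biases of the following stage, and so on. The next lemma bounds this cascade. Intuitively, the errors of $k$ changes partly cancel, so they cause only $O(L\sqrt{nk})$ changes in the next stage.

**Lemma 3.6.** *Suppose that a block exists at the ends of two consecutive checkpoints and loses $d$ items between them. Then the expected number of its remaining seeded items that change sign is at most $L(32nL^2+2d)$.*

*Proof.* We use primes for quantities at the later checkpoint. Let
$$\delta_j=\mathbb E\sum_{g\in B'_j}|\operatorname{cl}(p_g)-\operatorname{cl}(p'_g)|.$$
The same seeds are used at both checkpoints, and the biases of stage $j$ depend only on the seeds of earlier stages. Hence the expected number of sign changes in stage $j<K$ is $\delta_j/2$. Clearly $\delta_1=0$.

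Fix $j<K$, and write $q=q_{j+1}$, $H=A_{j+1}$, $H'=A'_{j+1}$ and $W=V'_{j+1}$. Then $WW^\top\preceq H'\preceq H$, and on $B'_{j+1}$ we have
$$p'-p=\underbrace{W^\top H^{-1}(e_j-e'_j)}_{y}+\underbrace{W^\top(H^{-1}-H'^{-1})e'_j}_{z}.$$

We first bound $y$. Given the seeds of the stages before $j$, the terms of
$$e_j-e'_j=\sum_{g\in B_j\setminus B'_j}\eta_gv_g+\sum_{g\in B'_j}(\eta_g-\eta'_g)v_g$$
are independent and have mean zero. A coefficient in the first sum has variance at most $1$. A coefficient in the second sum has variance at most $4\Pr[x_g\ne x'_g]=2|\operatorname{cl}(p_g)-\operatorname{cl}(p'_g)|$. By (5),
$$\mathbb E\|y\|^2\le\mathbb E\big[(e_j-e'_j)^\top H^{-1}(e_j-e'_j)\big]\le\frac{2\tau}q(d+2\delta_j).$$

We next bound $z$. The same independence, together with (5) at the later checkpoint, gives $\mathbb E[e'_je_j'^\top]\preceq6H'$. Let $Z=I-H'^{1/2}H^{-1}H'^{1/2}$, so that $0\preceq Z\preceq I$ and $\|z\|\le\|ZH'^{-1/2}e'_j\|$. Then
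$$\mathbb E\|z\|^2\le6\operatorname{tr}Z^2\le6\operatorname{tr}Z=6\operatorname{tr}\big(H^{-1}(H-H')\big)\le\frac{12\tau d}q.$$
The last step uses (5) and the fact that $H-H'$ is a sum of at most $d$ matrices $v_gv_g^\top$ with $g\in C$.

Since $\operatorname{cl}$ is $1$-Lipschitz and $|B'_{j+1}|\le2qN$, the Cauchy–Schwarz inequality gives
$$\delta_{j+1}^2\le2qN\big(2\mathbb E\|y\|^2+2\mathbb E\|z\|^2\big)\le2\tau N(8\delta_j+28d)=64nL^2\delta_j+224nL^2d.$$
Let $\Delta=64nL^2+4d$. If $\delta_j\le\Delta$, the right-hand side is at most $64nL^2\Delta+4d\Delta=\Delta^2$. By induction, $\delta_j\le\Delta$ for all $j$. There are $K-1\le L$ seeded stages, so the claim follows. ∎

*Proof of Theorem 3.1.* First suppose that the stages are regular. Signs change only at checkpoints, of which there are at most $T/b\le2TL^2/n$. An item that changes sign falls into one of three cases.

**Case 1: The item is in $F$.** The pool has fewer than $N_0$ items, and each last stage has at most $2q_KN=N_0$ items. Hence $|F|\le(L+1)N_0=O(nL^4)$, which gives $O(TL^6)$ changes in total.

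**Case 2: The item is in a block created at this checkpoint.** By Lemma 3.3, there are at most $2TL$ such changes.

**Case 3: The item is a seeded item of an older block.** There are at most $L$ blocks at a time, and all blocks together lose at most $2TL$ items. By Lemma 3.6, the expected number of such changes is at most
$$\frac{2TL^2}n\cdot L\cdot32nL^3+2L\cdot2TL=O(TL^6).$$

Finally, we add a safeguard. If Algorithm 1 is ever about to output a signing with discrepancy above $c_1\sqrt n$, then from that round on we sign all items from scratch, using Lemma 3.2 with $p=0$. The discrepancy is now always $O(\sqrt n)$. By Lemmas 3.4 and 3.5, the probability that the stages are irregular or the safeguard is used is at most $2T^{-2}$. The recourse never exceeds $T^2$, so these events add at most $2$ to its expectation. ∎

## 4 Adaptive Adversaries

The preceding analysis requires the departing items to be chosen independently of their signs. We now drop this assumption, at the price of a discrepancy bound that depends on the number of items present.

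**Theorem 4.1.** *Suppose that at most $m\ge2$ items are present at any time. There is a deterministic online algorithm with discrepancy $O(\sqrt m\log(nm))$ after every round and recourse $O(T\log^2m)$.*

The idea is to measure how close a signing is to being repairable after any future departures. A *potential* is a function
$$\Phi(x)=\max_{(f,\beta)\in P}\big(\langle f,x\rangle-\beta\big),$$
specified by a compact convex set $P$ that contains $(0,0)$. Potentials are convex and nonnegative. Positive multiples, translates and finite averages of potentials are again potentials. Define
$$\Phi^{\mathrm{cl}}(x)=\max_{(f,\beta)\in P}\big(\langle\operatorname{cl}(f),x\rangle-\beta\big).$$
This is also a potential, specified by the convex hull of the clipped pairs.

**Lemma 4.2.** *Let $\Phi$ be a potential.*

1. *If $x$ is a signing of $S$ and $D\subseteq S$, then some $z\in[-1,1]^{S\setminus D}$ satisfies $\Phi(z)+\|x-z\|_1\le\Phi^{\mathrm{cl}}(x)+2|D|$.*
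2. *If $Y$ has independent, symmetric, bounded coordinates, then $\mathbb E\Phi^{\mathrm{cl}}(Y)\le\mathbb E\Phi(Y)$.*

*Proof.* For the first part, let $z_g=\theta_gx_g$ with $\theta\in[0,1]^{S\setminus D}$. By the minimax theorem,
$$\min_\theta\big(\Phi(z)+\|x-z\|_1\big)=\max_{(f,\beta)\in P}\Big(\sum_{g\in S\setminus D}\min\{f_gx_g,1\}+|D|-\beta\Big).$$
The claim follows because $\min\{f_gx_g,1\}\le\operatorname{cl}(f_g)x_g$ and $1\le\operatorname{cl}(f_g)x_g+2$.

The second part is the contraction principle [11], whose proof we recall. Remove the clipping one coordinate $g$ at a time, conditioning on the other coordinates and on $|Y_g|=a$. Consider the maximizers for $Y_g=a$ and $Y_g=-a$. Let $f_g,f'_g$ be their $g$-th entries, and let $u,u'$ be the sums of their other terms. The two maxima add up to
$$u+u'+a\big(\operatorname{cl}(f_g)-\operatorname{cl}(f'_g)\big)\le u+u'+a|f_g-f'_g|.$$
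The right-hand side is at most the sum of the two maxima with coordinate $g$ unclipped. ∎

**Lemma 4.3.** *Given at most $N=2^h$ items that subsequently only depart, a deterministic algorithm maintains discrepancy $O(\sqrt N\log(2nN))$ with recourse at most $4Nh$.*

*Proof.* Let $\sigma,\sigma_0,\sigma_1,\dots$ be independent uniform signings of the initial items. For a parameter $\lambda$, define
$$\Phi_0(x)=\max\Big\{0,\Big\|\sum_gx_gv_g\Big\|_\infty-\lambda\Big\},\qquad\Psi_\ell(x)=4\,\mathbb E\,\Phi_{\ell-1}(x+2\sigma),\qquad\Phi_\ell=\Psi_\ell^{\mathrm{cl}}.$$
Applying Lemma 4.2(2) $h$ times, and then (1), gives
$$\mathbb E\Phi_h(\sigma_0)\le4^h\,\mathbb E\Phi_0(\sigma_0+2\sigma_1+\dots+2\sigma_h)\le4^h\cdot N(1+2h)\cdot2n\exp\Big(-\frac{\lambda^2}{2N(1+4h)}\Big).$$
This is at most $1$ for a suitable $\lambda=O(\sqrt N\log(2nN))$. Hence some initial signing has $\Phi_h\le1$.

Next, let $x$ be a signing of $S$ with $\Phi_\ell(x)\le2^\ell$, where $\ell\geq1$, and let $D\subseteq S$ have size at most $2^{\ell-1}$. Lemma 4.2(1) gives $z\in[-1,1]^{S\setminus D}$ with $\Psi_\ell(z)+\|x-z\|_1\le2^{\ell+1}$. Round the coordinates of $z$ independently to obtain a signing $x'$ of $S\setminus D$ with mean $z$. Then $\mathbb E\|x-x'\|_1=\|x-z\|_1$.

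The coordinates of $x'-z$ are independent, have mean zero and lie in $[-2,2]$. Replacing them one at a time by uniform values in $\{-2,2\}$ cannot decrease the expectation of a convex function. Thus $4\mathbb E\Phi_{\ell-1}(x')\le\Psi_\ell(z)$, and some outcome satisfies
$$\Phi_{\ell-1}(x')\le2^{\ell-1}\qquad\text{and}\qquad\|x-x'\|_1\le2^{\ell+1}.\tag{7}$$

Now take a complete binary tree whose leaves represent the times after $0,1,\dots,N-1$ departures. Each node of height $\ell$ stores a signing of the items present at its leftmost leaf, with $\Phi_\ell\le2^\ell$. The root stores the initial signing. Every other node obtains its signing from its parent's by (7), when its leftmost leaf is reached.

We output the signings at the leaves, which have discrepancy at most $\lambda+1$. By (7), the edges between any two consecutive heights have total $\ell_1$-length at most $4N$. Moving from each leaf to the next crosses every edge at most twice in total, and a sign change has $\ell_1$-length $2$. The recourse is therefore at most $4Nh$. ∎

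*Proof of Theorem 4.1.* Divide time into phases of $m$ rounds. At the start of each phase, place all items present in one instance of Lemma 4.3, with $N<2m$. Keep later arrivals in instances of capacities $1,2,4,\dots$, merged as in a binary counter. The discrepancy bounds of the current instances sum to $O(\sqrt m\log(nm))$.

The first $t$ rounds of a phase create counter instances of total capacity $O(t\log m)$. The initial instance of each phase can be charged to the preceding phase, and is empty in the first. Each unit of capacity costs $O(\log m)$ sign changes, including those made at creation. ∎

## 5 Incompatibility of Low Recourse and Hereditary Discrepancy

The *hereditary discrepancy* $\operatorname{herdisc}(S)$ is the maximum, over all $S'\subseteq S$, of the smallest discrepancy of a signing of $S'$. If the items present always form a subset of $S$, this bound can be maintained with unlimited recourse. We show that it cannot even be approximated with low recourse. An item that departs and returns counts as a new arrival.

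**Theorem 5.1.** *There is a constant $\alpha>0$ such that, for infinitely many $n$, there are a set $S$ of at most $n$ items and a number $T\le n^2$ with the following property. Consider any randomized online algorithm that always has discrepancy at most $n^\alpha\operatorname{herdisc}(S)$ on sequences using only items of $S$. Its expected recourse is at least $n^\alpha T$ on some fixed such sequence of at most $T$ updates.*

Each agent will have a few large items and many tiny ones. Every signing is unbalanced on the large items of some agents, and must hide this using their tiny items. Removing the large items then exposes the imbalance.

We use three known facts.

- **Bernstein's lemma.** If a real polynomial $Q$ of degree at most $J$ has $|Q|\le1$ on $[-1,1]$, then $|Q(z)|\le(|z|+\sqrt{1+|z|^2})^J\le e^{J|z|}$ for all complex $z$.
- **Factorization bound** [14]. Let $\gamma_2(M)$ be the minimum of $\max_i\|u_i\|\cdot\max_g\|w_g\|$ over all representations $M_{ig}=\langle u_i,w_g\rangle$. This is a norm. If $M$ has $n$ rows, its columns have hereditary discrepancy $O(\gamma_2(M)\sqrt{\log n})$.
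- **Restricted invertibility** [19]. If $\Pi$ is an orthogonal projection of rank $q$ in $\mathbb R^n$, there is a set $S$ of $\lfloor q/4\rfloor$ coordinates such that $\|\Pi x\|^2\ge\frac q{4n}\|x\|^2$ for all $x$ supported on $S$.

*Proof.* Let $r$ be a large even integer, and put $J=64r$, $d=2^{24}r$ and $n=2^d$. Agents and items are both indexed by $\{0,1\}^d$, with Hamming distance $\operatorname{dist}$.

*The valuations.* Let $Q$ be a real polynomial of degree at most $J$ with $|Q|\le1$ on $[-\frac12,\frac12]$. Apply Bernstein's lemma to $Q(z/2)$, followed by Cauchy's estimate on the circle of radius $r/J$. This shows that the coefficient of $z^r$ in $Q$ has absolute value at most $(2eJ/r)^r\le2^{9r}$. By the Hahn–Banach and Riesz representation theorems, there is therefore a signed measure $\nu$ on $[-\frac12,\frac12]$, of total variation at most $2^{9r}$, such that
$$\int z^j\,d\nu(z)=\mathbf 1[j=r]\qquad(0\le j\le J).$$

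Agent $i$ values item $g$ at $M_{ig}=\int z^{\operatorname{dist}(i,g)}\,d\nu(z)$. Call $g$ *large* for $i$ if $\operatorname{dist}(i,g)=r$. Large items have value $1$, and each agent has $\binom dr\le(e2^{24})^r\le2^{26r}$ of them. Every other value has absolute value at most $2^{9r}2^{-J}=2^{-55r}$.

For each $z\in[-\frac12,\frac12]$, the matrix $(z^{\operatorname{dist}(i,g)})$ is the $d$-th tensor power of $\left(\begin{smallmatrix}1&z\\z&1\end{smallmatrix}\right)$. It is positive semidefinite with unit diagonal, so its $\gamma_2$-norm is at most $1$. Hence $\gamma_2(M)\le2^{9r}$, and every set $S$ of these items has hereditary discrepancy $O(\sqrt d\,2^{9r})$. Take $\alpha=2^{-25}$, so that $n^\alpha=2^{r/2}$. For large $r$, the algorithm must then keep its discrepancy at most $2^{10r}$.

*The set $S$.* Let $H_{ig}=\mathbf 1[\operatorname{dist}(i,g)=r]$. A character of $\{0,1\}^d$ of weight $w$ is an eigenvector of $H$, whose eigenvalue is the coefficient of $z^r$ in $(1-z)^w(1+z)^{d-w}$. For $w=d/2$, this eigenvalue has absolute value $\binom{d/2}{r/2}\ge2^{12r}$.

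Let $\Pi$ project onto the span of the characters of weight $d/2$. Its rank is $q=\binom d{d/2}\ge n/(d+1)$. Choose $S$ by restricted invertibility. For large $r$, every signing $x$ of $S$ satisfies
$$\frac1n\|Hx\|^2\ge\frac{2^{24r}}n\|\Pi x\|^2\ge\frac{2^{24r}}{32(d+1)^2}\ge2\cdot2^{22r}.$$
Since $|(Hx)_i|\le2^{26r}$, at least a $2^{-30r}$ fraction of the agents have $|(Hx)_i|\ge2^{11r}$.

*The updates.* First let all items of $S$ arrive. Then repeat the following phase $n$ times: choose an agent $i$ independently and uniformly at random, let her large items in $S$ depart, and let them return. This takes at most $T=3n2^{26r}\le n^2$ updates.

The signing $x$ at the start of a phase is independent of $i$. Thus, with probability at least $2^{-30r}$, we have $|(Hx)_i|\ge2^{11r}$. In that case, the signed sum of agent $i$'s values over her other items has absolute value at least $2^{11r}-2^{10r}$. Once her large items have left, this must be at most $2^{10r}$. A sign change moves the sum by at most $2\cdot2^{-55r}$, so at least $2^{65r}$ changes are needed.

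The expected recourse is therefore at least $n2^{35r}\ge n^\alpha T$. By averaging, the same bound holds for some fixed choice of the agents. ∎

## 6 Conclusion

We studied consensus division when items both arrive and depart. Letting each stage of items cancel the error of the previous stage yields optimal discrepancy with polylogarithmic recourse against an oblivious adversary. We also obtained nearly optimal discrepancy against an adaptive adversary when few items are present, and ruled out the corresponding guarantee for hereditary discrepancy.

Several questions remain open. We do not know whether Theorem 3.1 holds against an adaptive adversary when the number of items is much larger than $n$, or whether Theorem 4.1 can be achieved in polynomial time. It would also be interesting to treat instances in which each item matters to at most $s$ agents. Theorem 5.1 does not rule out discrepancy and recourse polynomial in $s$ and $\log T$ for such instances.

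## A Omitted Proofs from Section 3

### A.1 Proof of Lemma 3.2

Let $G$ be a standard Gaussian vector in $\mathbb R^M$. We use three known facts.

- **Partial coloring** [16]. There are absolute constants $\varepsilon,\delta,M_0>0$ with the following property. Let $M\ge M_0$, and let $\mathcal K$ be a closed symmetric convex set with $\Pr[G\in\mathcal K]\ge e^{-\delta M}$. Then, with probability at least $1/2$, the Euclidean projection of $G$ onto $\mathcal K\cap[-1,1]^M$ has at least $\varepsilon M$ coordinates in $\{-1,1\}$.
- **Šidák's inequality** [17]. The Gaussian measure of an intersection of symmetric slabs is at least the product of their measures.
- **Gaussian concentration.** If $f$ is $a$-Lipschitz and $\mathbb Ef(G)=0$, then $\mathbb Ee^{f(G)}\le e^{a^2/2}$.

Let $\varphi(s)=\min\{s^{1/4},s^{-1/4}\}$. Choose a constant $\kappa\ge1$ such that a standard normal variable $Z$ satisfies
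$$\Pr\big[|Z|\le\kappa\varphi(s)/\sqrt s\big]\ge e^{-\delta s}\qquad\text{for all }s>0.\tag{8}$$
Such a constant exists. For $s\le1$, the fourth moment of $Z$ bounds the complementary probability by $3s/\kappa^4$. For all sufficiently large $s$, the left-hand side is $\Omega(s^{-3/4})$, and so exceeds $e^{-\delta s}$. On the remaining compact interval, it tends uniformly to $1$ as $\kappa$ grows.

A *trial* starts from $y=p$ and repeats the following step. Let $U=\{g:|y_g|<1\}$ and $M=|U|$, and stop if $M<M_0$. Otherwise, put $w_g=1-|y_g|$ and
$$\mathcal K=\Big\{z\in\mathbb R^U:\Big\|\sum_{g\in U}w_gz_gv_g\Big\|_\infty\le\kappa\sqrt n\,\varphi(M/n)\Big\}.$$
Let $z$ be the projection of a fresh Gaussian vector onto $\mathcal K\cap[-1,1]^U$, and add $w_gz_g$ to $y_g$ for each $g\in U$. The vector $y$ stays in $[-1,1]^F$.

The set $\mathcal K$ is an intersection of $n$ slabs whose normals have length at most $\sqrt M$. By (8) and Šidák's inequality, its Gaussian measure is at least $e^{-\delta M}$. Each coordinate with $|z_g|=1$ is made integral by at least one of $z$ and $-z$, and these two vectors have the same distribution. Hence, with probability at least $1/4$, a step reduces $M$ to at most $(1-\varepsilon/2)M$. No step increases $M$.

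Partition the possible values of $M$ into $O(L)$ geometric ranges of ratio $(1-\varepsilon/2)^{-1}$. A trial spends at most four steps in each range in expectation. The expected number of steps is therefore $O(L)$. Since $\varphi$ decays geometrically across the ranges on both sides of $M=n$, the expected sum of $\varphi(M/n)$ over all steps is $O(1)$. By Markov's inequality, there is a constant $c_2$ such that, with probability at least $1/2$, there are at most $c_2L$ steps and this sum is at most $c_2$.

We abort a trial before it would exceed either bound. Otherwise, we round its remaining fractional coordinates independently, preserving their means, and call the trial *successful*. The procedure returns the outcome $x$ of the first successful trial. Then
$$\Big\|\sum_{g\in F}(x_g-p_g)v_g\Big\|_\infty\le\kappa c_2\sqrt n+2M_0,$$
which proves the first property.

Projection onto a symmetric convex set is odd and $1$-Lipschitz. By Gaussian concentration, the increment of $y$ in each step is thus subgaussian conditioned on the past. The same holds for the final rounding. Consequently, the vector $y$ at the end of a trial, whether successful or aborted, satisfies
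$$\mathbb Ee^{\langle t,y-p\rangle}\le e^{(c_2L+1)\|t\|^2/2}.$$
Conditioning on success at most doubles the probability of any event. Hence
$$\Pr\big[|\langle t,x-p\rangle|>a\|t\|\big]\le4\exp\Big(-\frac{a^2}{2(c_2L+1)}\Big),$$
which proves the second property. ∎
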